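# A Rényi entropy power inequality on the integers, with the sharp min-entropy constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta_\alpha=e^{2H_\alpha}-1$, where $H_\alpha$ is the Rényi entropy. We prove that
$$\Delta_\alpha(X_1+\dots+X_n)\ge \tfrac12\min\{1,\alpha-1\}\sum_i\Delta_\alpha(X_i)$$
for all $\alpha\in(1,\infty]$ and all independent integer-valued $X_i$. For $\alpha=\infty$ the constant $1/2$ is optimal, and we determine the equality cases. The order $\alpha-1$ is optimal as $\alpha\downarrow1$. For Bernoulli sums and $\alpha\ge2$ we obtain the constant $\alpha/(2\alpha-2)$, which is optimal at $\alpha=2$ and $\alpha=\infty$.

## 1. Introduction

For a probability mass function (pmf) $f$ on $\mathbb Z$, let $H_\alpha(f)=(1-\alpha)^{-1}\log\sum_j f(j)^\alpha$, with the usual limits at $\alpha=0,1,\infty$. Put
$$N_\alpha=e^{2H_\alpha},\qquad \Delta_\alpha=N_\alpha-1,\qquad \alpha'=\frac{\alpha}{\alpha-1}.$$
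We identify random variables with their laws. A *Bernoulli sum* is a finite sum of independent Bernoulli variables, or a limit in distribution of such sums. We study the inequality
$$\Delta_\alpha(X_1+\dots+X_n)\ge c\sum_{i=1}^n\Delta_\alpha(X_i)\tag{1}$$
for independent integer-valued $X_i$, with $c$ independent of $n$.

### Previous results

Madiman, Melbourne and Roberto [MMR] proved (1) for Bernoulli sums and $\alpha\ge2$, with $c=\alpha'/6$. For arbitrary variables and $\alpha=\infty$ they obtained $c=(16+36/\pi^2)^{-1}>1/20$, and observed that necessarily $c\le1/2$. They also showed that no $c>0$ works at $\alpha=1$.

For log-concave variables, Bobkov, Marsiglietti and Melbourne [BMM] obtained $c=\frac{\alpha-1}{3\alpha-1}$ for $1<\alpha\le2$. Aravinda [A] obtained $c=\frac{\alpha-1}{4(3\alpha-1)}$ for all $\alpha>1$.

If all point probabilities are at most $1/l$, for an integer $l\ge6$, Xu, Madiman and Melbourne [XMM] proved $N_\infty(\sum X_i)\ge\frac{l-1}{2(l+1)}\sum N_\infty(X_i)$. Their tool is the following discrete form of Ball's integral inequality [B], which Melbourne and Roberto [MR] extended from $k\ge6$ to $k\ge2$:
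$$\int_0^1|D_k(x)|^q\,dx<\sqrt{\frac2{q(k^2-1)}}\quad(q\ge2),\qquad D_k(x)=\frac{\sin k\pi x}{k\sin\pi x}.\tag{2}$$
For the related problem of maximizing the largest point probability of the sum, Kurauskas [K] recently proved a conjecture of Juškevičius asymptotically, in the large-variance limit.

To our knowledge, the optimal constant at $\alpha=\infty$ was unknown, and for general finite $\alpha$ inequality (1) was known only under shape assumptions.

### New results

**Theorem 1.** *Let $\alpha\in(1,\infty]$. Inequality (1) holds for all independent integer-valued random variables with*
$$c=c_\alpha:=\tfrac12\min\{1,\alpha-1\}.$$
*For $\alpha=\infty$, equality holds if and only if either all $X_i$ are constant, or exactly two are nonconstant and these are uniform on sets of the form $A$ and $m-A$. For finite $\alpha$, no constant larger than $\pi e(\alpha-1)/\alpha$ is possible.*

The constant $c_\alpha$ exceeds each value of $c$ quoted above, and it requires no assumption on the distributions. For the class considered in [MMR] we can triple their constant.

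**Theorem 2.**

(a) *For Bernoulli sums and $\alpha\in[2,\infty]$, (1) holds with $c=\alpha'/2$.*

(b) *If each $X_i$ is uniform on a finite subset of $\mathbb Z$, then (1) holds with $c=\alpha'/2$ for $\alpha\in[2,\infty]$, and with $c=1$ for $\alpha\in[0,2]$.*

These constants are optimal when they equal $1$ (take $n=1$), and at $\alpha=\infty$ (take two fair Bernoulli variables). For Shannon entropy, the case $n=2$ of (b) is due to Woo and Madiman [WM].

Both theorems rest on a Fourier inequality. Write $\hat f(x)=\sum_jf(j)e^{2\pi ijx}$.

**Theorem 3.** *If $f$ is a Bernoulli sum or is uniform on $k$ consecutive integers, then*
$$\int_0^1|\hat f(x)|^q\,dx\le\Big(1+\frac q2\,\Delta_2(f)\Big)^{-1/2}\qquad(q\ge2),$$
*with equality at $q=2$. In the uniform case the inequality is strict for $k\ge2$ and $q>2$.*

In the uniform case the right side is $\sqrt{2/(2+q(k^2-1))}$, which sharpens (2). Section 6 gives a consequence for random variables with densities. We do not claim that $c_\alpha$ is optimal for any individual finite $\alpha$.

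### Tools

For $\alpha\in(1,\infty]$ we write $r=\alpha'$ and $s=1/(2r)$, so that
$$\|f\|_\alpha=(1+\Delta_\alpha(f))^{-s}.$$
The quantity $\Delta_\alpha$ is nonincreasing in $\alpha$, and Minkowski's inequality gives
$$\Delta_\alpha(f*g)\ge\Delta_\alpha(f).\tag{3}$$
We use two further facts.

**(C)** For $A\ge0$ and $b,p>0$, the function $w\mapsto(A+bw^{-p})^{-1/p}$ on $(0,\infty)$ has derivative $b(Aw^p+b)^{-1-1/p}$. It is therefore increasing and concave, and strictly concave if $A>0$.

**(R)** (Madiman, Wang and Woo [MWW]; also quoted in [MMR, §4].) For a pmf $f$ with support $x_0<\dots<x_m$, define $f^\#(j)=f(x_j)$ for $0\le j\le m$. If $f_1^\#,\dots,f_n^\#$ are log-concave, then for all $\alpha\in[0,\infty]$,
$$H_\alpha(f_1*\dots*f_n)\ge H_\alpha(f_1^\#*\dots*f_n^\#).$$
We apply (R) only to uniform and two-point distributions.

## 2. Proof of Theorem 3

Let $\varphi$ be the standard normal density, $Z$ the absolute value of a standard normal variable, and $x(z)=\int_0^z\varphi$. Then $x(Z)$ is uniform on $(0,1/2)$. Put
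$$d=\Delta_2(f),\qquad F(z)=|\hat f(x(z))|^2,\qquad G(z)=e^{-dz^2/2}.$$
Inside expectations, $F$ and $G$ are evaluated at $Z$. We have $\mathbb EG^m=(1+md)^{-1/2}$, and Parseval's identity gives $\mathbb EF=\mathbb EG$. We must prove
$$\mathbb EF^m\le\mathbb EG^m\qquad(m>1).\tag{4}$$
Convex-order comparisons with Gaussian functions are used in [NP], [MMR] and [MR]. The substitution $x=x(z)$ is what makes the two means agree exactly.

### 2.1. Bernoulli sums

**Lemma 4.** *Let $W(z)=-\log\cos^2(\pi x(z))$. Then $W(z)/z^2$ is strictly decreasing on $(0,\infty)$.*

*Proof.* Since $W(0)=0$, it suffices to show that $W'(z)/z=2\pi\varphi(z)\tan(\pi x(z))/z$ is strictly decreasing. Its logarithmic derivative is negative precisely when
$$A(z):=\frac{2\pi z\varphi(z)}{1+z^2}<\sin(2\pi x(z)).\tag{5}$$
With $t=z^2$, we have $A'=2\pi\varphi\cdot\big(2(1+t)^{-2}-1\big)$. Hence
$$1-\Big(\frac{A'}{2\pi\varphi}\Big)^2=\frac{4t(2+t)}{(1+t)^4}>\frac{2\pi te^{-t}}{(1+t)^2}=A^2,$$
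because $(2+t)e^t\ge2+3t+2t^2\ge\frac74(1+t)^2>\frac\pi2(1+t)^2$.

Thus $A<1$ and $|(\arcsin A)'|<2\pi\varphi$. As $A$ vanishes at $0$ and at $\infty$, integrating from either end gives $\arcsin A<\min\{2\pi x(z),\pi-2\pi x(z)\}$. This is (5). ∎

Let $f$ be a finite Bernoulli sum with parameters $p_j$, and set $a_j=4p_j(1-p_j)$. Then
$$-\log F=\sum_j\chi_j(W),\qquad \chi_j(w)=-\log(1-a_j+a_je^{-w}).$$
Each $\chi_j$ is nonnegative and concave, with $\chi_j(0)=0$, so $\chi_j(w)/w$ is nonincreasing. Since $W$ is increasing, Lemma 4 shows that $-z^{-2}\log F(z)$ is nonincreasing. The function $F$ is also nonincreasing.

Suppose $F\not\equiv G$. Since the means agree, there is $z_0\in(0,\infty)$ such that, with $\tau=G(z_0)$,
$$\tau\le F\le G\ \text{ on }(0,z_0),\qquad G\le F\le\tau\ \text{ on }(z_0,\infty).$$
Therefore $F^m-G^m\le m\tau^{m-1}(F-G)$, strictly wherever $F\ne G$. Taking expectations proves (4). For a fair Bernoulli variable, Lemma 4 gives $F\not\equiv G$, so (4) is strict.

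On $\mathbb Z$, convergence in distribution implies $\ell^1$ convergence of the pmfs. Hence the inequality extends to all Bernoulli sums.

### 2.2. Uniform distributions

The cases $k=1,2$ are covered above. Let $k\ge3$, so that $|\hat f|=|D_k|$ and $d=k^2-1$. For $y\in[0,1]$ we have $y^m=m(m-1)\int_0^1(y-t)_+t^{m-2}dt$. It therefore suffices to prove
$$\mathbb E(F-t)_+\le\mathbb E(G-t)_+\qquad(0<t<1),\tag{6}$$
with strict inequality for $t$ near $1$. Set $t_3=1/9$, and $t_k=2/27$ for $k\ge4$. We will use that $k\sin(\pi y/k)$ is nondecreasing in both $k$ and $y$ in the range $0\le y\le k/2$.

**Step 1: $t\ge t_k$.** We first show that $F(z)<G(z)$ whenever $0<x(z)\le\min\{1/k,1/4\}$. This is clear if $x(z)=1/k$. Otherwise put $y=\pi x(z)$. The series $-\log(\sin y/y)=y^2/6+y^4/180+\cdots$ has positive coefficients, so
$$-\log F\ge\frac{(k^2-1)y^2}3+\frac{(k^4-1)y^4}{90}\ge\frac d3\,y^2\Big(1+\frac{y^2}3\Big).$$
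The bound $x(z)\ge(z-z^3/6)/\sqrt{2\pi}$ gives $x(1/\sqrt2)>1/4$, so $w:=z^2\le1/2$. It also gives $y^2>\frac32w(1-w/3)$. Consequently
$$y^2\Big(1+\frac{y^2}3\Big)>\frac32w\Big[1-\frac w3+\frac w2\Big(1-\frac w3\Big)^2\Big]\ge\frac32w,$$
and $F<G$.

For all larger $z$ we have $F\le t_k$. For $k=3$ this follows from $D_3(x)=(1+2\cos2\pi x)/3$. For $k\ge4$ and $1\le y\le2$,
$$D_k(y/k)^2\le D_4(y/4)^2=v(1-2v)^2\le\tfrac2{27},\qquad v=\cos^2(\pi y/4)\le\tfrac12 .$$
For $2\le y\le k/2$ we have $k\sin(\pi y/k)\ge4$, so $D_k(y/k)^2\le1/16$.

Thus (6) holds, strictly, for $t_k\le t<1$.

**Step 2: reformulation for $t<t_k$.** Write $t=T^{-2}$, and define
$$A_k(T)=k\,\mathbb E\min\{T^2F,1\}=2\int_0^{k/2}\min\{T^2D_k(y/k)^2,1\}\,dy .$$
Since $\mathbb EF=\mathbb EG$, (6) is equivalent to $A_k(T)\ge k\,\mathbb E\min\{T^2G,1\}$.

If $E$ is a standard exponential variable independent of $Z$, then
$$\mathbb E\min\{T^2G,1\}=\mathbb P\big(Z^2\le2(E+2\log T)/d\big).$$
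The distribution function of $Z^2$ is concave on $[0,\infty)$. By Jensen's inequality it suffices to prove
$$A_k(T)\ge k\,\mathbb P(Z^2\le a(T)),\qquad a(T)=\frac{2(1+2\log T)}d.\tag{7}$$
For $k\ge4$, the bound $\mathbb P(Z\le z)\le z\sqrt{2/\pi}$ shows that the right side of (7) is at most
$$\Lambda(T):=8\sqrt{\frac{1+2\log T}{15\pi}}.$$
Here $\Lambda(4)<2.3$, $\Lambda(5)<2.5$, and $\Lambda(T)/T$ decreases for $T\ge1$. In particular $\Lambda(T)\le T/2$ for $T\ge5$.

**Step 3: two bounds for $A_k$.** The quantity $A_k(T)$ is the sum of the averages of its integrand over the cells $[(i-1)/2,i/2]$, $1\le i\le k$. The first cell contributes $1$ when $T\ge2$, since $D_k(y/k)\ge2/\pi$ there.

If $T\ge k$ and $R=(k/T)\sin(\pi i/2k)$, then $R\le1$, and cell $i$ contributes at least
$$\frac2\pi\int_0^{\pi/2}\min\Big\{\frac{\sin^2\theta}{R^2},1\Big\}d\theta
=1-\frac{2R}\pi\int_0^1\frac{1-v^2}{\sqrt{1-R^2v^2}}\,dv\ge1-\frac R2.\tag{8}$$
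Hence
$$A_k(T)\ge k-\frac{k(k-1)}{2T}\qquad(T\ge k).\tag{9}$$

We also claim that
$$A_k(T)\ge A_n(T)\qquad(k\ge n\ge 3).\tag{10}$$
Fix $u\in(0,1/2)$, and let $y_1<y_2<\cdots$ be the sequence $u,1-u,1+u,2-u,\dots$. Put $p^{(k)}_i=D_k(y_i/k)^2$ for $i\le k$, and $p_i^{(k)}=0$ for $i>k$. This sequence is nonincreasing in $i$. Its sum is $\sum_{j\bmod k}D_k((u+j)/k)^2=1$, by Parseval's identity on $\mathbb Z/k\mathbb Z$.

Moreover $p_i^{(k)}\le p_i^{(n)}$ for $i\le n$, so $p^{(n)}$ majorizes $p^{(k)}$. By concavity,
$$\sum_i\min\{T^2p_i^{(k)},1\}\ge\sum_i\min\{T^2p_i^{(n)},1\}.$$
Integrating in $u$ proves (10).

**Step 4: proof of (7).** Since $T^{-2}<t_k$, the following three cases are exhaustive.

*Case $T\ge k$.* We have
$$\mathbb P(Z^2>a(k))\ge\frac{k-1}{2k}.$$
For $k\ge4$ this follows from $\Lambda(k)\le(k+1)/2$. For $k=3$ it follows from $a(3)<0.81$ and $\mathbb P(Z\le0.9)<0.64$.

The density of $Z^2$ is proportional to $w^{-1/2}e^{-w/2}$. So, for $a>0$ and $b\ge0$,
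$$\mathbb P(Z^2>a+b)\ge e^{-b/2-b/(2a)}\,\mathbb P(Z^2>a).$$
Take $a=a(k)$ and $b=a(T)-a(k)$. Then
$$\frac b2+\frac b{2a}=\Big(\frac2d+\frac1{1+2\log k}\Big)\log\frac Tk\le\log\frac Tk .$$
Thus $\mathbb P(Z^2>a(T))\ge(k-1)/(2T)$, and (7) follows from (9).

*Case $4\le T<k$.* With $n=\lfloor T\rfloor$, (9) and (10) give
$$A_k(T)\ge A_n(T)\ge\frac{n+1}2\ge\Lambda(n+1)\ge\Lambda(T).$$

*Case $k\ge4$ and $27/2<T^2<16$.* By (8), cells $2,3,4$ contribute at least $(1-\sqrt2/4)+\frac12+\frac12>1.6$ to $A_4(4)$. They contribute at least $T^2/16$ times as much to $A_4(T)$. Hence
$$A_k(T)\ge A_4(T)\ge1+\tfrac{27}{32}\cdot1.6=2.35>\Lambda(4)\ge\Lambda(T).$$

This proves Theorem 3. ∎

## 3. Proof of Theorem 2

The next lemma follows Ball's use of Hölder's inequality [B].

**Lemma 5.** *Let $\alpha\in[2,\infty]$, and let each $g_i$ be a Bernoulli sum or uniform on an integer interval. Let $0\le d_i\le\Delta_2(g_i)$ and $d=\sum d_i$. If $d_i\le rd/2$ for all $i$, then $\Delta_\alpha(g_1*\dots*g_n)\ge rd/2$.*

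*Proof.* We may assume $d>0$ and, by (3), discard the indices with $d_i=0$. Put $q_i=rd/d_i\ge2$. The Hausdorff–Young inequality, Hölder's inequality and Theorem 3 give
$$\|g_1*\dots*g_n\|_\alpha^r\le\int_0^1\prod_i|\hat g_i|^r\le\prod_i\Big(\int_0^1|\hat g_i|^{q_i}\Big)^{d_i/d}\le\Big(1+\frac{rd}2\Big)^{-1/2}.\tag{11}$$
The left side equals $(1+\Delta_\alpha(g_1*\dots*g_n))^{-1/2}$. ∎

To prove Theorem 2 for $\alpha\ge2$, take $d_i=\Delta_\alpha(X_i)\le\Delta_2(X_i)$. If some $d_i>rd/2$, use (3). Otherwise use Lemma 5, after applying (R) in part (b).

For $\alpha<2$, part (b) follows from the case $\alpha=2$. Indeed $\Delta_\alpha\ge\Delta_2$ for the sum, while $\Delta_\alpha=\Delta_2$ for each summand. ∎

## 4. Theorem 1 for $\alpha=\infty$

We use the layer-cake decomposition of a pmf $f$. Choose $\tau\in(0,\|f\|_\infty)$ with probability density $t\mapsto|\{f>t\}|$. Let $L=\{f>\tau\}$ and $K=|L|$. Then
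$$f=\mathbb E\Big[\frac{\mathbf 1_L}{K}\Big],\qquad \mathbb E\frac1K=\|f\|_\infty.\tag{12}$$

Decompose the pmfs $f_1,\dots,f_n$ independently in this way, and define
$$\Phi(v)=\Big(1+\frac12\sum_i(v_i^{-2}-1)\Big)^{-1/2},\qquad v\in(0,1]^n.$$
By (C), $\Phi$ is strictly concave in each variable separately. Apply the triangle inequality and Theorem 2(b), and then Jensen's inequality one variable at a time:
$$\|f_1*\dots*f_n\|_\infty\le\mathbb E\,\Phi(K_1^{-1},\dots,K_n^{-1})\le\Phi(\|f_1\|_\infty,\dots,\|f_n\|_\infty).$$
This is (1) with $c=1/2$.

Suppose equality holds and not all $X_i$ are constant. Strict concavity forces every $K_i$ to be constant, so each $X_i$ is uniform on a set $A_i$. Put $d_i=|A_i|^2-1$ and $d=\sum d_i$. By (3), every $d_i\le d/2$. If $0<d_i<d/2$ for some $i$, then $q_i>2$, and (11) for the rearranged variables is strict by Theorem 3.

So exactly two of the $d_i$ are nonzero, and they are equal; say $|A_1|=|A_2|=k$. Equality now means $\max_m\mathbb P(X_1+X_2=m)=1/k$. This holds if and only if $A_2=m-A_1$ for some $m$, which also proves the converse. ∎

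## 5. Theorem 1 for $1<\alpha<\infty$

Fix $\alpha$, and put $c=c_\alpha$ and $\kappa=\min\{1,r/2\}$. Note that $c\le1/2\le\kappa$. Since $\Delta_\alpha$ is continuous under $\ell^1$ convergence, we may assume that all pmfs have finite support.

Summands with $N_\alpha\le4$ will be reduced to Bernoulli variables. The remaining summands will be inserted one at a time, using (12).

### 5.1. Summands of small entropy

**Lemma 6.** *Suppose $N:=N_\alpha(f)\le4$, and put $v=N^{-s}\in[1/2,1]$. Then $f$ is a mixture of pmfs that put masses $v$ and $1-v$ on two points. Their common value of $\Delta_2$, namely $\delta=(v^2+(1-v)^2)^{-2}-1$, satisfies $\kappa\delta\ge c(N-1)$.*

*Proof.* The first claim is the extreme-point reduction used in [MMR]. We have $\|f\|_\infty\le\|f\|_\alpha=v$. An extreme point of the polytope of pmfs on $\operatorname{supp}f$ bounded by $v$ has at most one value in $(0,v)$. As $v\ge1/2$, its masses are $v$ and $1-v$.

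Put $x=v^{-2}=N^{1/r}$. We claim that
$$\delta\ge\tfrac32(x-1)\quad(1\le x\le2),\qquad \delta\ge\tfrac32\log_2x\quad(2\le x\le4).\tag{13}$$
In the first range, let $\varepsilon=\sqrt x-1\le\sqrt2-1$. Then
$$\delta=\frac{4\varepsilon(1+\varepsilon+\varepsilon^2)}{(1+\varepsilon^2)^2}\ge\frac{2\varepsilon(2+\varepsilon)}{1+\varepsilon^2}\ge\frac32(x-1).$$
In the second range, let $z=2v-1\in[0,\sqrt2-1]$. Then
$$\delta=4(1+z^2)^{-2}-1\ge3-8z^2\ge3-3\log_2(1+z)=\tfrac32\log_2x .$$
Here $8z^2\le3\log_2(1+z)$ holds at both endpoints, and hence in between by convexity. This proves (13).

Suppose $\alpha\ge2$, so that $r\le2$ and $c/\kappa=1/r$. If $x\le2$, then
$$\frac{N-1}r=\frac{x^r-1}r\le\frac{x^2-1}2\le\frac32(x-1)\le\delta.$$
If $x\ge2$, we use $N-1\le\frac32\log_2N$ on $[1,4]$ to get $(N-1)/r\le\frac32\log_2x\le\delta$.

Suppose $\alpha<2$, so that $r>2$, $\kappa=1$ and $x\le2$. Convexity gives $4^{-1/r}\le1-1/r=1/\alpha$. By concavity of $N\mapsto N^{1/r}$ on $[1,4]$,
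$$x-1\ge\frac{N-1}3(4^{1/r}-1)\ge\frac{(N-1)(\alpha-1)}3.$$
Now (13) gives $\delta\ge c(N-1)$. ∎

Call a pair $(g,w)$ *basic* if one of the following holds:

- $g$ is uniform on a finite set and $w=\kappa\Delta_\alpha(g)$;
- $N_\alpha(g)\le4$ and $w=c\Delta_\alpha(g)$.

**Lemma 7.** *If $(g_1,w_1),\dots,(g_l,w_l)$ are basic, then $\Delta_\alpha(g_1*\dots*g_l)\ge\sum w_j$.*

*Proof.* Put $d_j=w_j/\kappa\le\Delta_\alpha(g_j)$ and $d=\sum d_j$. If some $d_j\ge\kappa d$, use (3).

Otherwise, decompose each $g_j$ of the second kind as in Lemma 6. By Minkowski's inequality and (R), it suffices to prove $\Delta_\alpha(\tilde g_1*\dots*\tilde g_l)\ge\kappa d$, where each $\tilde g_j$ is Bernoulli or uniform on an interval, and $\Delta_2(\tilde g_j)\ge d_j$. This follows from Lemma 5 at order $\max\{\alpha,2\}$, together with monotonicity in the order. ∎

### 5.2. Summands of large entropy

For a function $y$ on $(0,\infty)$, write $\bar y(\xi)=\xi^{-1}\int_0^\xi y$. Let
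$$Y(\xi)=\frac94\Big(1-\frac{9\xi}8\Big)_+,\qquad\text{so that}\qquad
\bar Y(\xi)=\begin{cases}\frac94-\frac{81}{64}\xi,&\xi\le\frac89,\\[2pt] 1/\xi,&\xi\ge\frac89.\end{cases}$$

**Lemma 8.** *Let $N\ge4$, $\rho\in[1,2]$ and $\sigma=1/(2\rho)$. Define*
$$h(k)=\Big(\frac{N+1}2+\frac\rho2(k^2-1)\Big)^{-\sigma}\qquad(k\ge1).$$
*There are $a\in(0,h(1))$ and $b>0$ such that*
$$h(k)\le a+b\,\bar Y(k/\sqrt N)\quad(k\ge1),\qquad a+b\|Y\|_{L^\rho}\le N^{-\sigma}.$$

*Proof.* Put
$$\beta=\rho-1,\qquad Q=1+\frac{\beta(N-1)}{2N}\ge1+\frac{3\beta}8,\qquad\lambda=\frac\rho{2Q}\le\frac{4\rho}{3\rho+5}\le\frac8{11}.$$
Let $b=(NQ)^{-\sigma}/(2Q)$ and $a=(NQ)^{-\sigma}-b$, so that $0<a<h(1)$. With $\xi=k/\sqrt N$ we have
$$h(k)=(NQ)^{-\sigma}(1-\lambda+\lambda\xi^2)^{-\sigma}=a+b\Psi(\xi),\qquad
\Psi(\xi):=1+\frac{(1-\lambda+\lambda\xi^2)^{-\sigma}-1}{2\sigma\lambda}.$$
It remains to prove
$$\text{(i) }\ \Psi\le\bar Y,\qquad\text{(ii) }\ \|Y\|_{L^\rho}\le1+2Q(Q^\sigma-1).$$

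*Proof of (i).* By (C) and $2\sigma\le1$, $\Psi$ is a concave function of $1/\xi$. At $1/\xi=1$ its value and its derivative both equal $1$. Thus $\Psi(\xi)\le1/\xi$, which settles $\xi\ge8/9$.

For $\xi\le8/9$, the binomial series gives
$$\Psi(\xi)=1+\frac12\sum_{j\ge1}\frac{(1-\xi^2)^j}{j!}\prod_{i=1}^{j-1}\big((\sigma+i)\lambda\big).$$
For $i\ge1$,
$$(\sigma+i)\lambda\le\frac{2+4i\rho}{3\rho+5}\le\frac{2+8i}{11}=\Big(\frac14+i\Big)\frac8{11}.$$
So it suffices to treat $\sigma=1/4$ and $\lambda=8/11$. In that case (i) reads
$$P(\xi):=(3+8\xi^2)\Big(16-\frac{81}{16}\xi\Big)^4\ge11^5=161051\qquad(0\le\xi\le8/9).$$
On this interval $P'$ has the sign of $-(243\xi^2-256\xi+243/4)$. The smaller root $\xi_1$ of this quadratic lies in $(0.36,0.362)$, and the minimum of $P$ is attained at $\xi_1$ or at $8/9$. Finally,
$$P(\xi_1)>4.03\cdot14.16^4>162000,\qquad P(8/9)>9.3\cdot11.5^4>162000 .$$

*Proof of (ii).* We have $\|Y\|_{L^\rho}^\rho=2(9/4)^\beta/(2+\beta)$. Let $\ell=\log(9/4)$, so that $\ell<0.82$ and $\ell^2/2<0.34$. For $\beta\in[0,1]$,
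$$e^{\ell\beta}\le1+\ell\beta+\frac{\ell^2}2\beta^2+\Big(\frac54-\ell-\frac{\ell^2}2\Big)\beta^3\le1+0.82\beta+0.34\beta^2+0.09\beta^3 .$$
Dividing by $1+\beta/2$ gives
$$\|Y\|_{L^\rho}^\rho\le1+0.32\beta+0.18\beta^2.\tag{14}$$

Now put $x=3\beta/8$ and $\gamma=x+\frac9{16}x^2<1$. Since $\sigma\ge1/4$ and $Q\ge1+x$, Taylor's formula gives
$$2\rho\,Q(Q^\sigma-1)=Q\,\frac{Q^\sigma-1}{\sigma}\ge4(Q^{5/4}-Q)\ge x+\frac58x^2-\frac5{32}x^3\ge\gamma .$$
So the right side of (ii) is at least $1+\gamma/\rho$.

We have $(1+\gamma/\rho)^{2-\rho}\le1+(2-\rho)\gamma/\rho\le2/\rho$. Taylor's formula with second-order remainder therefore yields
$$\Big(1+\frac\gamma\rho\Big)^\rho\ge1+\gamma+\frac{\beta\gamma^2}4\ge1+0.375\beta+0.079\beta^2+0.035\beta^3+0.014\beta^4.\tag{15}$$
The right side of (15) minus the right side of (14) is
$$\beta\,(0.055-0.101\beta+0.035\beta^2+0.014\beta^3)\ge\frac{\beta\,(27-59\beta+35\beta^2)}{1000}\ge0 .$$
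Here we used $\beta^3\ge3\beta-2$ and $59^2<4\cdot27\cdot35$. This proves (ii). ∎

**Lemma 9.** *Suppose $N:=N_\alpha(f)\ge4$. Let $\Delta=N-1$, and let $K$ be as in (12). Then for every $B\ge1+\Delta/2$,*
$$\mathbb E\big(B+\kappa(K^2-1)\big)^{-s}\le(B+c\Delta)^{-s}.$$

*Proof.* Let $B_0=1+\Delta/2$. By (C), the map $w\mapsto(B-B_0+w^{-1/s})^{-s}$ is increasing and concave. By Jensen's inequality it therefore suffices to treat $B=B_0$.

The function $f^*(x)=\mathbb E[K^{-1}\mathbf 1_{\{K>x\}}]$ equals the $j$-th largest value of $f$ on $(j-1,j)$. Hence $\|f^*\|_{L^\alpha}=\|f\|_\alpha=N^{-s}$. For nonnegative $y\in L^r(0,\infty)$, Hölder's inequality gives
$$\mathbb E\,\bar y(K/\sqrt N)=\int_0^\infty f^*(x)\,y(x/\sqrt N)\,dx\le\|y\|_{L^r}.\tag{16}$$

*Case $\alpha\ge2$.* Here $\kappa=r/2$ and $B_0+c\Delta=N$. Lemma 8 with $\rho=r$, together with (16), gives $\mathbb Eh(K)\le a+b\|Y\|_{L^r}\le N^{-s}$, as required.

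*Case $\alpha<2$.* Here $\kappa=1$. Apply Lemma 8 with $\rho=2$, so that $h(k)=(B_0+k^2-1)^{-1/4}$, and put $M=h(1)-a>0$.

If $bY(0)\le M$, let $y=bY$. Otherwise choose $\xi_0$ with $b\bar Y(\xi_0)=M$, and let $y$ be $bY$ with its values on $(0,\xi_0)$ replaced by their average $M$. In both cases
$$0\le y\le M,\qquad\|y\|_{L^2}\le b\|Y\|_{L^2},\qquad\bar y=\min\{M,b\bar Y\}.$$
Since $h(k)\le h(1)$, we still have $h(k)\le a+\bar y(k/\sqrt N)$. Put $\theta=2/r<1$. By (16) and the weighted AM–GM inequality,
$$\mathbb Eh(K)\le a+M^{1-\theta}\|y\|_{L^2}^{\theta}\le(1-\theta)B_0^{-1/4}+\theta N^{-1/4}.$$

Write $N=B_0(1+\eta)$, where $\eta=\Delta/(2B_0)\le1$. Put $\mu=\alpha-1<1$, so that $\theta=2\mu/(1+\mu)$. The inequality
$$1-\theta+\frac\theta{1+\eta}\le\frac1{1+\mu\eta}$$
is equivalent to $(1-\mu)(1-\eta)\ge0$, so it holds. Concavity of the fourth root now gives
$$\mathbb Eh(K)\le\big(B_0(1+\mu\eta)\big)^{-1/4}=(B_0+c\Delta)^{-1/4}.$$
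Since $4s<1$, Jensen's inequality yields $\mathbb Eh(K)^{4s}\le(B_0+c\Delta)^{-s}$, as required. ∎

### 5.3. The induction

We prove the following statement by induction on $m$. For all pmfs $f_1,\dots,f_m$ with $N_\alpha(f_i)>4$, and every finite family of basic pairs $(g_j,w_j)$,
$$\Delta_\alpha(f_1*\dots*f_m*g_1*\dots*g_l)\ge c\sum_i\Delta_\alpha(f_i)+\sum_jw_j.\tag{17}$$
The case $m=0$ is Lemma 7. For $m\ge1$, let $p$ be the convolution in (17), and put
$$\Delta=\Delta_\alpha(f_m),\qquad B=1+c\sum_{i<m}\Delta_\alpha(f_i)+\sum_jw_j .$$
We must show that $N_\alpha(p)\ge B+c\Delta$.

If $B\le1+\Delta/2$, then (3) gives $N_\alpha(p)\ge1+\Delta\ge B+c\Delta$.

Otherwise, decompose $f_m$ as in (12). Each pair $(\mathbf 1_L/K,\ \kappa(K^2-1))$ is basic, so it may be added to the family in the induction hypothesis. Minkowski's inequality and Lemma 9 then give
$$\|p\|_\alpha\le\mathbb E\big(B+\kappa(K^2-1)\big)^{-s}\le(B+c\Delta)^{-s}.$$
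This proves (17).

Taking the $g_j$ to be the summands with $N_\alpha\le4$, and $w_j=c\Delta_\alpha(g_j)$, gives (1) with $c=c_\alpha$.

### 5.4. The upper bound on the constant

Suppose (1) holds for all independent integer-valued variables with some constant $c$. Let $S_n$ be a sum of $n$ independent Bernoulli($p$) variables $X_i$. Add an independent uniform variable on $(0,1)$, and use that the Gaussian maximizes entropy at fixed variance. This gives
$$N_\alpha(S_n)\le N_1(S_n)\le2\pi e\,(np+1/12).$$
Letting $n\to\infty$ in (1), we get $c\,\Delta_\alpha(X_1)\le2\pi ep$. Since $\Delta_\alpha(X_1)=2\alpha'p+o(p)$ as $p\to0$, it follows that $c\le\pi e/\alpha'$. This completes the proof of Theorem 1. ∎

## 6. A consequence for densities

For a probability density $f$ on $\mathbb R$, put $N_\alpha(f)=\|f\|_{L^\alpha}^{-2\alpha'}$. Bobkov and Chistyakov [BC] proved
$$N_\alpha(f_1*\dots*f_n)\ge e^{-1}\alpha^{1/(\alpha-1)}\sum_iN_\alpha(f_i).$$
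The $n$-dependent constants of Ram and Sason [RS] tend to the same value as $n\to\infty$. That value is less than $1/2$ for $\alpha\ge8$, so the next result improves it in dimension one.

**Corollary 10.** *For $2\le\alpha<\infty$ and probability densities $f_i$ on $\mathbb R$,*
$$N_\alpha(f_1*\dots*f_n)\ge\tfrac12\sum_iN_\alpha(f_i).$$

*Proof.* Convolution does not decrease $N_\alpha$, so we may discard any $f_i\notin L^\alpha$. Let the $X_i$ have densities $f_i$, and let the $U_i$ be uniform on $(0,1)$, all independent. The density $f_{i,m}$ of $(\lfloor mX_i\rfloor+U_i)/m$ converges to $f_i$ in $L^1$ and in $L^\alpha$ as $m\to\infty$. It satisfies $N_\alpha(f_{i,m})=m^{-2}N_\alpha(\lfloor mX_i\rfloor)$.

Dropping $U_2,\dots,U_n$ from the sum and applying Theorem 1, we obtain
$$N_\alpha(f_{1,m}*\dots*f_{n,m})\ge m^{-2}N_\alpha\Big(\sum_i\lfloor mX_i\rfloor\Big)\ge\frac12\sum_i\big(N_\alpha(f_{i,m})-m^{-2}\big).$$
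The convolutions converge in $L^\alpha$ by Young's inequality. Letting $m\to\infty$ finishes the proof. ∎
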